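\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\NL}{\mathcal N}
\newcommand{\bt}{\mathbf t}
\newcommand{\ah}{a_{\rm hom}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\let\epsilon\varepsilon

\title{Renormalization across scales in the\\ Bourgain--Brezis--Mironescu limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
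We describe the limit as $s\to1$ of quadratic Gagliardo energies whose coefficients are an arbitrary sequence of measurable functions between two positive constants. No periodicity, stationarity, continuity or separation of scales is assumed. Every $\Gamma$-limit is local, and its matrix is an ordered product over logarithmic scales: at each step the shorter interactions are homogenized and the average of the new ones is added. For isotropic Gaussian media without a characteristic length we compute this product exactly. It solves a nonlinear parabolic equation, which reduces to the convex combination known from the periodic case when all the variance lies on one logarithmic scale. As part of the proof we show that the classical effective conductivity of such media converges to the Landau--Lifshitz--Matheron value $\langle a^{1-2/d}\rangle^{d/(d-2)}$, at arbitrary contrast. This includes two-phase and log-normal media.

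\smallskip{\bf Keywords:} homogenization; Bourgain--Brezis--Mironescu formula; $G$-convergence; renormalization; Gaussian fields; effective conductivity.

\smallskip{\bf MSC 2020:} 49J45, 35B27, 35R11, 35R60, 74Q15
\end{abstract}

\section{Introduction}
This paper concerns the Bourgain--Brezis--Mironescu limit in a medium about which nothing is assumed except ellipticity. The medium may oscillate on unboundedly many scales, and these need not be separated. We give a formula for the limit in this generality, and we evaluate it for Gaussian media whose fluctuations are spread over a continuum of scales.

Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. After a dilation and a translation we may suppose that $\overline\Omega\subset Y:=(0,1)^d$ and $\operatorname{diam}\Omega<1$. Given $s_k\to1^-$ and Borel functions $a_k:\R^d\times\R^d\to[\alpha,\beta]$, with $0<\alpha\le\beta$, consider on $L^2(\Omega)$ the functionals
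\begin{equation}\label{Fk}
F_k(u)=(1-s_k)\int_\Omega\int_\Omega a_k(x,y)\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s_k}}\,dx\,dy .
\end{equation}
For $a_k=1$ they $\Gamma$-converge to $\kappa_d\int_\Omega|\nabla u|^2dx$, where $\kappa_d=\mathcal H^{d-1}(\Sph)/(2d)$, by the theorems of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce}. Translation-invariant kernels are treated in \cite{FKV}.

The known results for oscillating coefficients concern periodic media. Let $a_k(x,y)=a(x/\epsilon_k,y/\epsilon_k)$, with $a$ continuous and periodic and $\epsilon_k\to0$. Following work of Braides, Brusca and Donati \cite{BBD}, Braides, Mannella and Schiavoni Piazza \cite{BMS} proved that the limit is $\kappa_d\int_\Omega A\nabla u\cdot\nabla u\,dx$ with
\begin{equation}\label{convex}
A=\lambda A_{\rm hom}+(1-\lambda)\overline a\,I,\qquad \lambda=\lim_k\epsilon_k^{2(1-s_k)} .
\end{equation}
Here $\overline a$ is the mean of $a$, and $A_{\rm hom}$ is the classical homogenized matrix of $a(x,x)$. Fern\'andez Bonder and Salort \cite{FBS} obtained the analogous formula for anisotropic periodic energies with $p$-growth; see also the overview \cite{BMPS}. In \eqref{convex} homogenization and averaging act on different interactions and do not influence each other. We shall see that this is special to media with one scale.

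The natural variable for the general problem is the \emph{logarithmic scale} $t=r^{2(1-s_k)}\in(0,1)$ of an interaction of length $r$. We set
\[
r_k(t)=t^{\frac1{2(1-s_k)}},\qquad
B_k(t,x)=d\fint_{\Sph}a_k\big(x,x+r_k(t)\nu\big)\,\nu\otimes\nu\,d\nu ,
\]
so that $\alpha I\le B_k\le\beta I$, and we let $\ell_k(t)$ be the largest power of $2$ not exceeding $r_k(t)$. Given a symmetric elliptic matrix field $M$ on $Y$, define two fields $\Av_\ell M$ and $\Hom_\ell M$, constant on each dyadic cube $Q$ of side $\ell$, by
\begin{equation}\label{cell}
\Av_\ell M=\fint_QM\,dx,\qquad
(\Hom_\ell M)\xi\cdot\xi=\min_{\phi\in H^1_0(Q)}\fint_QM(\xi+\nabla\phi)\cdot(\xi+\nabla\phi)\,dx .
\end{equation}
A \emph{partition} is a point $\bt=(t_1,\dots,t_n)$ with $0=t_0<t_1<\dots<t_n<t_{n+1}=1$. Its mesh is $h(\bt)=\max_{1\le j\le n+1}(t_j-t_{j-1})$. We associate with it the recursion
\begin{equation}\label{scheme}
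M^\bt_{0,k}=0,\qquad
M^\bt_{j,k}=\Hom_{\ell_k(t_j)}M^\bt_{j-1,k}+\Av_{\ell_k(t_j)}\int_{t_{j-1}}^{t_j}B_k(t,\cdot)\,dt\quad(1\le j\le n),
\end{equation}
which involves only local cell problems. Recall that $G$-convergence of matrix fields is $\Gamma$-convergence of the corresponding Dirichlet integrals.

\begin{theorem}[A product formula for arbitrary media]\label{thmA}
There are a subsequence and a symmetric matrix field $A$ on $Y$, with $\alpha I\le A\le\beta I$, for which the following holds.
\begin{itemize}
\item[\rm(i)] $F_k$ $\Gamma$-converges in $L^2(\Omega)$ to the functional equal to $\kappa_d\int_\Omega A\nabla u\cdot\nabla u\,dx$ on $H^1(\Omega)$ and to $+\infty$ elsewhere.
\item[\rm(ii)] For every $n$ and almost every partition $\bt=(t_1,\dots,t_n)$, every $G$-limit $A^\bt$ of a subsequence of $(M^\bt_{n,k})_k$ satisfies
\[
\|A-A^\bt\|_{L^1(Y)}\le C\,h(\bt)^{\alpha/(4\beta)},\qquad C=C(d,\alpha,\beta).
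\]
\end{itemize}
\end{theorem}

Formula \eqref{convex} can be read off from \eqref{scheme}. Let $0<\lambda<1$ and let $\bt$ avoid $\lambda$. While $t_j<\lambda$ the cubes are much smaller than the period, and $M^\bt_{j,k}=t_j\,a(x/\epsilon_k,x/\epsilon_k)I+o(1)$. The step that crosses $\lambda$ produces $\lambda A_{\rm hom}+O(h(\bt))$. Each later step adds $(t_j-t_{j-1})\overline aI+o(1)$, by the averaging lemma of \cite{BMS}. In a general medium, an average added at one step still oscillates on larger scales, and is homogenized later together with everything accumulated before it.

\smallskip
We next consider media for which every step of \eqref{scheme} may be active. Let $d\ge2$. By an \emph{isotropic Gaussian field} we mean a centred, jointly measurable Gaussian field $X$ on $\R^d$ with $\E[X(x)X(y)]=\int e^{i\zeta\cdot(x-y)}d\mu(\zeta)$, where the spectral measure $\mu$ is rotation invariant, $\mu(\{0\})=0$ and $\mu(\R^d)\le1$. The number
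\[
\eta(X)=\sup_{R>0}\mu\big(\{R\le|\zeta|\le2R\}\big)
\]
is the largest variance carried by one octave. A sequence $X_k$ is \emph{scale-free} if $\eta(X_k)\to0$. Normalized log-correlated fields are the basic example.

Let $N,N'$ be independent standard normal variables, and let $g(S)=\int_1^Sz^{-2/d}dz$. For a positive function $f$ on $\R$ and $\theta\ge0$ put
\[
\G_\theta f(b)=\E f(b+\sqrt\theta N),\qquad
\T_\theta f=g^{-1}\big(\G_\theta\, g(f)\big)=
\begin{cases}
\big(\G_\theta f^{1-2/d}\big)^{d/(d-2)}&\text{if }d\ge3,\\
\exp(\G_\theta\log f)&\text{if }d=2 .
\end{cases}
\]

\begin{theorem}[The renormalization equation]\label{thmB}
Let $d\ge2$, and let $X_k$ be a scale-free sequence of isotropic Gaussian fields of unit variance whose spectral measures satisfy
\[
\mu_k\big(\{|\zeta|>1/r_k(t)\}\big)\to v(t)\quad\text{for all }t\in(0,1],\qquad v(1)=1 .
\]
Let $a:\R^2\to[\alpha,\beta]$ be Lipschitz, and set
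\[
a_k(x,y)=a\big(X_k(x),X_k(y)\big),\qquad m(t,b)=\E\,a\big(b+\sqrt{v(t)}N,\,b+\sqrt{v(t)}N'\big).
\]
There is exactly one Borel function $S(t,b)$ on $(0,1]\times\R$, continuous in $b$, such that $\alpha t\le S\le\beta t$ and
\begin{equation}\label{mild}
g(S(t))=\G_{v(t)-v(t')}\,g(S(t'))+\int_{t'}^t\G_{v(t)-v(\tau)}\big[g'(S(\tau))\,m(\tau)\big]\,d\tau
\end{equation}
for $0<t'<t\le1$. The functionals $F_k$ $\Gamma$-converge in probability to
\[
\kappa_d\,S(1,0)\int_\Omega|\nabla u|^2dx ;
\]
that is, every subsequence has a further subsequence along which this is almost surely the $\Gamma$-limit.
\end{theorem}

The nondecreasing function $v$ always exists along a subsequence, by Helly's theorem. The condition $v(1)=1$ says that no variance is left at macroscopic scales. Equation \eqref{mild} is the integral form of
\begin{equation}\label{PDE}
\partial_tS=m+v'(t)\Big(\frac12\,\partial_b^2S-\frac1d\,\frac{(\partial_bS)^2}{S}\Big),\qquad S(0,\cdot)=0,
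\end{equation}
and it remains meaningful when $v$ jumps. One should think of $S(t,b)$ as the conductivity of the interactions shorter than $r_k(t)$, in a region where the mean of $X_k$ at that scale is $b$. The three terms on the right account for new interactions, averaging and homogenization.

For example, take the Mat\'ern fields with spectral density proportional to $(1+\epsilon_k^2|\zeta|^2)^{-d/2-H_k}$, where $\epsilon_k\le1$, $\epsilon_k^{2(1-s_k)}\to\lambda>0$ and $H_k/(1-s_k)\to\vartheta\in(0,\infty)$. Then $\eta(X_k)=O(H_k)$ and $v(t)=\min\{1,(t/\lambda)^\vartheta\}$. Thus there is a second critical scaling, $H\sim1-s$, which compares the roughness of the medium with the order of the energy.

If instead $v$ jumps from $0$ to $1$ at $t=\lambda$, then, with $a^\Delta(b)=a(b,b)$,
\[
S(1,0)=\lambda\,\T_1a^\Delta(0)+(1-\lambda)\,\E\,a(N,N'),
\]
which has the form \eqref{convex}. Two jumps are enough to destroy this additive structure. If $v=0$ on $(0,\lambda)$ and $v=\frac12$ on $[\lambda,1)$, then
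\[
S(1,0)=\T_{1/2}\big[\lambda\,\T_{1/2}a^\Delta+(1-\lambda)\,m(\lambda)\big](0).
\]
By the reverse Minkowski inequality this is strictly larger than the sum of the values of $\T_{1/2}$ on the two terms in the bracket, unless these are proportional.

The nonlinear term in \eqref{PDE} comes from a result on classical local homogenization. For a positive function $f$, the effective conductivity of the medium $f(X)$ is
\[
\ah(f(X))=\inf\big\{\E[f(X)|p|^2]:\ p\text{ stationary, integrable and curl-free},\ \E p=\xi\big\},
\]
where $\xi$ is any unit vector.

\begin{theorem}[The Landau--Lifshitz--Matheron formula]\label{thmC}
Let $d\ge2$, and let $X_k$ be a scale-free sequence of isotropic Gaussian fields of unit variance. Let $f:\R\to(0,\infty)$ be a Borel function such that $f(N)$ and $1/f(N)$ have finite moments of all orders. Then
\begin{equation}\label{LLM}
\lim_k\ah(f(X_k))=\T_1f(0)=
\begin{cases}
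\big(\E f(N)^{1-2/d}\big)^{d/(d-2)}&\text{if }d\ge3,\\
\exp\E\log f(N)&\text{if }d=2 .
\end{cases}
\end{equation}
If $f\in C^3_b(\R)$ and $\inf f>0$, the error is at most $C(d,f)\,\eta(X_k)^{1/6}$.
\end{theorem}

The proof of Theorem \ref{thmA} pairs the corrector of the nonlocal problem with a test function built from the cell problems in \eqref{scheme}. The pairing telescopes because almost every logarithmic scale is free of oscillations, whatever the medium. For Theorem \ref{thmC} we smooth the corrector field and its flux by the heat equation, and we follow their energies with respect to a conductivity that evolves with them. Both energies are nonincreasing up to errors that vanish with $\eta$. Inserting this result in \eqref{scheme} gives a splitting scheme for \eqref{PDE}, and hence Theorem \ref{thmB}. All three proofs use that the energy is quadratic, and we make no claim for other growth exponents.

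\subsection*{Comparison with local multiscale media}
For two phases in three dimensions, \eqref{LLM} is the cube-root mixing rule of Landau and Lifshitz \cite{LL} and Looyenga \cite{Loo}. For $f(b)=e^{\gamma b}$ it is the value $\exp(\gamma^2(\frac12-\frac1d))$ conjectured by Matheron \cite{Mat} for log-normal media. For a fixed covariance the formula is not expected to be exact when $d=3$. Formal expansions confirm it to order $\gamma^4$ \cite{Dagan}, but find a dependence on the covariance at order $\gamma^6$ \cite{DeWit}. Theorem \ref{thmC} gives a regime in which it does hold, with no smallness of the contrast.

The idea of iterating a small-contrast expansion over many scales is old. It underlies \cite{Loo} and the renormalization-group computation in \cite{DDH}, and a single step is described by Tartar's small-amplitude homogenization \cite{Tartar}. Kozlov \cite{Kozlov} used it for products of many factors oscillating on separated scales. Homogenization with infinitely many scales is studied quantitatively in \cite{SXZ}. Rigorous renormalization without separation of scales has been carried out for divergence-free drifts \cite{CMOW} and, closest to the log-normal case of Theorem \ref{thmC}, for diffusion in a log-correlated potential by Armstrong, Bou-Rabee and Kuusi \cite{ABK}. The last two works concern the anomalous behaviour caused by an unbounded total variance. Here the total variance is fixed, while the function $f$ and the shape of the spectrum are arbitrary, so that the medium has no multiplicative structure.

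Several tools are borrowed. Oscillating test functions are due to Murat and Tartar \cite{MT}, and the use of the subadditivity of \eqref{cell} to Dal Maso and Modica \cite{DMM}. Coarse-graining of primal and dual energies together is central in \cite{AKM}, and differentiating a convex integrand along the heat flow is the Bellman function technique, as in \cite{PV}. An estimate related to Lemma \ref{Lfourier} appears in \cite{FBS}. Compactness theorems like Theorem \ref{thmA}(i) are known for convolution-type energies \cite{AABPT} and for energies on partitions \cite{AFL}. The main content of Theorem \ref{thmA} is the identification (ii).

\subsection*{Plan of the paper}
Section \ref{Sprel} contains estimates on difference quotients and on the cell problems \eqref{cell}. In Section \ref{Sgamma} we construct $A$ and prove Theorem \ref{thmA}(i), and in Section \ref{Sproduct} we prove Theorem \ref{thmA}(ii). Section \ref{Slocal}, which is independent of these two sections, proves Theorem \ref{thmC}. Theorem \ref{thmB} is proved in Section \ref{Srg}.

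\section{Notation and preliminary results}\label{Sprel}
Functions on $Y$ are extended periodically. We write $\|\cdot\|$ for the norm of $L^2(Y)$, with the Euclidean norm on vectors and matrices. We suppose $s_k\ge\frac12$ and often omit the index $k$. The symbol $o(1)$ refers to $k\to\infty$ with all other parameters fixed.

\subsection{Difference quotients on logarithmic scales}
On $Y\times(0,1)\times\Sph$ let $\Lambda$ be the product of $dx\,dt$ and the uniform measure of mass $d$ on the sphere. Then $\int(\xi\cdot\nu)(\xi'\cdot\nu)\,d\Lambda=\xi\cdot\xi'$. With $r=r_k(t)$ we put
\[
D_ku(x,t,\nu)=\frac{u(x+r\nu)-u(x)}r ,
\]
and in integrals with respect to $\Lambda$ we write $a_k$ for $a_k(x,x+r\nu)$. Since $dt=2(1-s)r^{1-2s}dr$,
\begin{equation}\label{polar}
F_k(u)=\kappa_d\int_{\{x,\,x+r\nu\in\Omega\}}a_k|D_ku|^2d\Lambda .
\end{equation}
If $u\in H^1_{\rm per}(Y)$, then $D_ku\to\nu\cdot\nabla u$ in $L^2(\Lambda)$ by dominated convergence. For periodic $z$ and smooth periodic $\varphi$ we have
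\begin{equation}\label{leibniz}
\|D_k(\varphi z)-\varphi D_kz\|_{L^2(\Lambda)}\le C\|\nabla\varphi\|_\infty\|z\| .
\end{equation}

Let $P_t$ be the Fourier projection onto the frequencies $\zeta\in2\pi\Z^d$ with $|\zeta|\le1/r_k(t)$. It keeps $\zeta\ne0$ exactly when $t\le|\zeta|^{-2(1-s)}$. Hence
\[
[z]_k^2:=\int_0^1\|\nabla P_tz\|^2dt=\sum_\zeta|\zeta|^{2s}|\widehat z(\zeta)|^2 .
\]

\begin{lemma}[Difference quotients are truncated gradients]\label{Lfourier}
If $[z]_k<\infty$, then
\[
\|D_kz-\nu\cdot\nabla P_tz\|_{L^2(\Lambda)}^2+\int_0^1\Big(r^2\|\nabla^2P_tz\|^2+r^{-2}\|z-P_tz\|^2\Big)dt\le C(d)\,(1-s)\,[z]_k^2 .
\]
\end{lemma}
\begin{proof}
Put $\rho=r|\zeta|$. The multiplier $r^{-1}(e^{ir\zeta\cdot\nu}-1)-i\zeta\cdot\nu\,1_{\{\rho\le1\}}$ has modulus at most $2|\zeta|\min\{\rho,\rho^{-1}\}$, and so do the multipliers of the other two terms. The claim follows from Plancherel's identity, since
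\[
\int_0^1|\zeta|^2\min\{\rho,\rho^{-1}\}^2dt\le2(1-s)|\zeta|^{2s}\int_0^\infty\min\{\rho,\rho^{-1}\}^2\rho^{1-2s}d\rho\le3(1-s)|\zeta|^{2s}.\qedhere
\]
\end{proof}

In particular $\|D_kz\|_{L^2(\Lambda)}$ and $[z]_k$ are comparable for large $k$, frequency by frequency. We call a sequence of periodic functions $z_k$ \emph{null} if $\|z_k\|\to0$ and $\limsup_k[z_k]_k<\infty$. For a null sequence $D_kz_k\rightharpoonup0$ in $L^2(\Lambda)$, as one sees by moving the difference quotient onto a smooth test function.

\subsection{Cell problems on dyadic cubes}
We use the following classical facts about symmetric matrix fields on $Y$ with fixed ellipticity bounds; see \cite{DM,JKO,MT}. On this class $G$-convergence is compact and metrizable. If $M_k$ $G$-converges to $M$, then $\Hom_\ell M_k\to\Hom_\ell M$ for each fixed $\ell$. If moreover $w_k\rightharpoonup w$ in $H^1(Y)$ and $\dv(M_k\nabla w_k)$ does not depend on $k$, then $M_k\nabla w_k\rightharpoonup M\nabla w$ in $L^2$.

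By Meyers' theorem \cite{Meyers} there is $q\in(2,3]$, depending only on $d$ and the ellipticity ratio, such that solutions of $\dv(M\nabla w)=\dv G$ in a cube, with zero or periodic boundary conditions, satisfy $\|\nabla w\|_{L^q}\le C\|G\|_{L^q}$. The corresponding interior estimate also holds. Using the minimizer for one field as a competitor for the other, we get on each cube $Q$ of side $\ell$
\begin{equation}\label{stab}
|\Hom_\ell M-\Hom_\ell M'|\le C\Big(\fint_Q|M-M'|\,dx\Big)^{1-2/q}.
\end{equation}
In particular, two sequences whose difference tends to $0$ in $L^1$ have the same $G$-limits. Finally, the minimizer in \eqref{cell} satisfies $\fint_QM(\xi+\nabla\phi)\,dx=(\Hom_\ell M)\xi$.

We agree that $\Av_\ell=\Av_1$ and $\Hom_\ell=\Hom_1$ for $\ell>1$. A sequence $G_k$ is \emph{slow at scale} $\ell_k$ if $\|G_k-\Av_{K\ell_k}G_k\|\to0$ for every $K\in\{1,2,4,\dots\}$.

\begin{lemma}[Most scales are inactive]\label{Lfew}
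Let $R_\ell$ be either $\Av_\ell M$ or $\Hom_\ell M$. For $K\in\{2,4,\dots\}$,
\[
\int_0^1\|R_{\ell_k(t)}-\Av_{K\ell_k(t)}R_{\ell_k(t)}\|^2dt\le C(d)\,(1-s_k)\,\|M\|_\infty^2\log K .
\]
\end{lemma}
\begin{proof}
In both cases $0\le R_{K\ell}\le\Av_{K\ell}R_\ell$; for $\Hom$ this follows by gluing the minimizers on the small cubes. The scalar product of two nonnegative matrices is nonnegative, so $\int_YR_{K\ell}:R_\ell\,dx\ge\|R_{K\ell}\|^2$. Therefore
\[
\|R_\ell-\Av_{K\ell}R_\ell\|^2\le\|R_\ell-R_{K\ell}\|^2\le\|R_\ell\|^2-\|R_{K\ell}\|^2 .
\]
The sum over all dyadic $\ell\le1$ telescopes and is at most $C\|M\|_\infty^2\log K$. Each set $\{t:\ell_k(t)=\ell\}$ has length at most $2^{2(1-s)}-1\le C(1-s)$.
\end{proof}

\begin{lemma}[Slow coefficients give slow solutions]\label{Lslow}
Let $\ell_k\le L_k\le1$ be dyadic, with $\ell_k/L_k\to0$. Let $M_k$ be uniformly elliptic and $G_k$ uniformly bounded, both slow at scale $\ell_k$. Let $p_k$ be bounded in $L^q(Y;\R^d)$. If in each dyadic cube of side $L_k$ the field $p_k$ is a gradient and $\dv(M_kp_k-G_k)=0$, then $\|p_k-\Av_{\ell_k}p_k\|\to0$.
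\end{lemma}
\begin{proof}
Fix $K$. In each cube $Q$ of side $K\ell$ write $p=\nabla w$, and let $w'\in w+H^1_0(Q)$ solve the constant-coefficient equation $\dv((\Av_{K\ell}M)\nabla w')=0$. By the energy estimate and H\"older's inequality,
\[
\|p-\nabla w'\|\le C\|(M-\Av_{K\ell}M)p\|+C\|G-\Av_{K\ell}G\|\to0 .
\]
Consider the cubes of side $\ell$ at distance at least $\sqrt K\ell$ from the faces of the cubes $Q$. By the inequalities of Poincar\'e and Caccioppoli, the integral of $|\nabla w'-\Av_\ell\nabla w'|^2$ over their union is at most $CK^{-1}\|\nabla w'\|^2$. The remaining cubes have total measure at most $CK^{-1/2}$, and on them we use the $L^q$ bound on $p$. Thus $\limsup_k\|p-\Av_\ell p\|^2\le CK^{-1}+CK^{1/q-1/2}$, and we let $K\to\infty$.
\end{proof}

\section{Liminf and limsup inequalities}\label{Sgamma}
We first construct correctors. For $\xi$ in the canonical basis, consider the functionals $z\mapsto\int a_k|\xi\cdot\nu+D_kz|^2d\Lambda$ on periodic functions. Along a subsequence they $\Gamma$-converge in $L^2(Y)$ \cite[Theorem 8.5]{DM}. Let $\chi_k^\xi$ be a recovery sequence for the function $0$. Its energy has limit at most $\beta$, so it is null and $\limsup_k[\chi_k^\xi]_k\le C$. Extend the definition linearly in $\xi$, and put $U_k^\xi=\xi\cdot\nu+D_k\chi_k^\xi$.

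If $z_k$ is null, comparison with $\chi_k^\xi+\delta z_k$ for small $\delta$ of both signs gives
\begin{equation}\label{EL}
\int a_kU_k^\xi\,D_kz_k\,d\Lambda\to0 .
\end{equation}
This holds along every further subsequence. Extracting once more, we define $A$ by
\[
d\int_0^1\fint_{\Sph}a_kU_k^\xi\,\nu\,d\nu\,dt\rightharpoonup A\xi\quad\text{in }L^2(Y;\R^d).
\]
Apply \eqref{EL} to $\varphi z_k$ and use \eqref{leibniz}. For every smooth periodic $\varphi$, every $G\in L^2(Y;\R^d)$ and every null sequence we obtain
\begin{equation}\label{divcurl}
\int\varphi\,a_kU_k^\xi\,(G\cdot\nu+D_kz_k)\,d\Lambda\to\int_Y\varphi\,A\xi\cdot G\,dx .
\end{equation}
In particular $\int\varphi\,a_kU_k^\xi U_k^{\xi'}d\Lambda\to\int_Y\varphi A\xi\cdot\xi'dx$, so $A$ is symmetric. Take $\varphi\ge0$. Since $U_k^\xi\rightharpoonup\xi\cdot\nu$, lower semicontinuity gives $A\ge\alpha I$. The Cauchy--Schwarz inequality in \eqref{divcurl}, with $G=\xi$ and $z_k=0$, gives $A\le\beta I$.

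\begin{proof}[Proof of Theorem \ref{thmA}(i)]
For a smooth field $G$, let $U_k^G$ be $U_k^\xi$ evaluated at $\xi=G(x)$. Then $\int\varphi\,a_k|U_k^G|^2d\Lambda\to\int_Y\varphi AG\cdot G\,dx$.

\emph{Liminf inequality.} Let $u_k\to u$ in $L^2(\Omega)$ with $F_k(u_k)$ bounded. Then $u\in H^1(\Omega)$ by \cite{Ponce}. Let $G\in C_c^\infty(\Omega;\R^d)$. Choose $\psi\in C_c^\infty(\Omega)$ and $0<\rho<\operatorname{dist}(\supp\psi,\partial\Omega)$ such that $\psi=1$ on the $\rho$-neighbourhood of $\supp G$. On $\{r<\rho\}$ the quotients $D_k(\psi u_k)$ involve only pairs of points of $\Omega$, so they are bounded in $L^2(\Lambda)$. Moreover
\[
\int_{\{r\ge\rho\}}|D_k(\psi u_k)|^2d\Lambda\le C\rho^{-2}\big(1-\rho^{2(1-s)}\big)\to0 .
\]
Thus $\psi(u_k-u)$ is null. By \eqref{polar} and \eqref{divcurl},
\[
\kappa_d^{-1}F_k(u_k)\ge\int a_k\big(2U_k^GD_k(\psi u_k)-|U_k^G|^2\big)d\Lambda+o(1)\to\int_\Omega(2AG\cdot\nabla u-AG\cdot G)\,dx .
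\]
We conclude by letting $G\to\nabla u$ in $L^2(\Omega)$.

\emph{Limsup inequality.} By density we may suppose that $u$ is the restriction of a smooth periodic function. Let $u_k=u+\sum_i\partial_iu\,\chi_k^{i}$, where $\chi_k^i$ is the corrector for the $i$-th basis vector. Then $u_k\to u$, and $D_ku_k-U_k^{\nabla u}\to0$ in $L^2(\Lambda)$ by \eqref{leibniz}. Hence $\limsup_kF_k(u_k)\le\kappa_d\int_Y\varphi A\nabla u\cdot\nabla u\,dx$ for every smooth periodic $\varphi\ge1_\Omega$. This suffices, since $|\partial\Omega|=0$.
\end{proof}

\section{The product formula}\label{Sproduct}
We now prove Theorem \ref{thmA}(ii). Fix vectors $\xi,\xi'$ of the canonical basis, write $\chi=\chi_k^\xi$, and set
\[
e(t)=\xi+\nabla P_t\chi,\qquad\Phi(\delta)=\int_0^\delta\|e(t)\|^2dt .
\]
The function $t\mapsto\|e(t)\|$ is nonincreasing and $\Phi(1)\le C$. Hence $\|e(t)\|^2\le C/t$.

\begin{lemma}[The smallest scales carry little energy]\label{Lhole}
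For $0<\delta\le1$ we have $\limsup_k\Phi(\delta)\le C\delta^{\alpha/(2\beta)}$.
\end{lemma}
\begin{proof}
Use \eqref{EL} with $z=\chi-P_\delta\chi$. By Lemma \ref{Lfourier},
\[
\int_0^\delta\int_YB(t)e(t)\cdot\big(e(t)-e(\delta)\big)\,dx\,dt\to0 .
\]
By the Cauchy--Schwarz inequality and monotonicity,
\[
\alpha\Phi(\delta)\le\beta\delta\|e(\delta)\|^2+o(1)\le2\beta\big(\Phi(\delta)-\Phi(\delta/2)\big)+o(1).
\]
Thus $\Phi(\delta/2)\le(1-\frac\alpha{2\beta})\Phi(\delta)+o(1)\le2^{-\alpha/(2\beta)}\Phi(\delta)+o(1)$, and we iterate.
\end{proof}

\subsection{Choice of the partition}
For a partition $\bt$ write $\ell_j=\ell_k(t_j)$, $M_j=M^\bt_{j,k}$, $I_j=(t_{j-1},t_j)$, $h_j=|I_j|$ and $e_j=e(t_j)$. Then $\alpha t_jI\le M_j\le\beta t_jI$, $\ell_{j-1}/\ell_j\to0$ and $\ell_n\to0$. We claim that, along a subsequence, for every $n$, almost every $\bt$, every $j\le n$ and every basis vector $\xi$,
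\begin{equation}\label{good}
M_j\text{ is slow at scale }\ell_j,\qquad\|e_j-\Av_{\ell_j}e_j\|\to0,\qquad\|\chi-P_{t_j}\chi\|=o(\ell_j).
\end{equation}
It is enough to prove convergence in measure with respect to $\bt$, and then to use a diagonal argument. For the last two properties this follows from Lemma \ref{Lfourier} and Poincar\'e's inequality. For the first, note that
\[
\|(1-\Av_{K\ell_j})M_j\|\le\|(1-\Av_{K\ell_j})\Hom_{\ell_j}M_{j-1}\|+\int_0^1\|(1-\Av_{K\ell_j})\Av_{\ell_j}B(t)\|\,dt .
\]
Since $M_{j-1}$ does not depend on $t_j$, the integral of the right-hand side in $t_j$ tends to $0$ by Lemma \ref{Lfew}.

This fixes the subsequence in the theorem. From now on $\bt$ satisfies \eqref{good}, and we pass to any further subsequence along which $M_n$ $G$-converges to some $A^\bt$. We may assume $h:=h(\bt)\le\frac12$, so that $t_n\ge\frac12$.

\subsection{Construction of the test function}
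We go from large scales to small ones. Let $p_n=\xi'+\nabla w$, where $w$ is the periodic solution with mean zero of
\[
\dv(M_np_n)=\dv(A^\bt\xi').
\]
Then $\|p_n\|\le C$. Any weak limit $\overline w$ of $w$ is a periodic solution of $\dv(A^\bt\nabla\overline w)=0$. Hence $w\rightharpoonup0$ in $H^1$ and $M_np_n\rightharpoonup A^\bt\xi'$.

For $j=n,\dots,2$, let $\phi_j$ be given in each dyadic cube of side $\ell_j$ by the minimizer in \eqref{cell} for the field $M_{j-1}$ and the slope $\Av_{\ell_j}p_j$. Put
\[
p_{j-1}=p_j+\nabla\phi_j,\qquad\widetilde p_{j-1}=\Av_{\ell_j}p_j+\nabla\phi_j,\qquad\phi_1=0 .
\]
Then $\|\nabla\phi_j\|\le C\|p_j\|$ and $\|\phi_j\|\le C\ell_j\|p_j\|$. The field $M_{j-1}\widetilde p_{j-1}$ is divergence-free inside each cube of side $\ell_j$, and
\begin{equation}\label{flux}
\Av_{\ell_j}(M_{j-1}\widetilde p_{j-1})=(\Hom_{\ell_j}M_{j-1})\Av_{\ell_j}p_j .
\end{equation}
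By Meyers' theorem all the fields $p_j,\widetilde p_j$ are bounded in $L^q$, uniformly in $k$. Moreover
\begin{equation}\label{pslow}
\|p_j-\Av_{\ell_j}p_j\|\to0\quad(1\le j\le n),\qquad\|p_{j-1}-\widetilde p_{j-1}\|\to0\quad(2\le j\le n).
\end{equation}
Indeed, the first statement for $j=n$ is Lemma \ref{Lslow} with $L=1$ and $G=A^\bt\xi'$. The first statement for a given $j$ is the same as the second. Lemma \ref{Lslow}, applied to $\widetilde p_{j-1}$ with $L=\ell_j$ and $G=0$, then gives the first statement for $j-1$.

\begin{lemma}[Telescoping]\label{Ltele}
For every $\varphi\in C_c^\infty(Y)$,
\[
\sum_{j=1}^n\int_{I_j}\int_Y\varphi\,B(t)p_j\cdot e_j\,dx\,dt\to\int_Y\varphi\,A^\bt\xi'\cdot\xi\,dx .
\]
\end{lemma}
\begin{proof}
By \eqref{good} and \eqref{pslow}, we may replace $\varphi$, $p_j$ and $e_j$ by their averages at scale $\ell_j$, and back, at a cost $o(1)$. Hence \eqref{scheme} and \eqref{flux} give
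\[
\int_Y\varphi\,M_jp_j\cdot e_j\,dx=\int_{I_j}\int_Y\varphi\,B(t)p_j\cdot e_j\,dx\,dt+\int_Y\varphi\,M_{j-1}\widetilde p_{j-1}\cdot e_j\,dx+o(1),
\]
where the last integral is absent for $j=1$.

In that integral we may replace $e_j$ by $e_{j-1}$. Indeed, $e_{j-1}-e_j=\nabla z$ with $z=(P_{t_{j-1}}-P_{t_j})\chi$. Here $\|\nabla z\|$ is bounded, and $\|z\|=o(\ell_j)$ by \eqref{good}. Let $\psi$ be a cut-off function that vanishes on the faces of the cubes of side $\ell_j$ and equals $1$ at distance more than $\delta\ell_j$ from them. Testing the cell equations with $\varphi\psi z$ and using the $L^q$ bound, we find
\[
\Big|\int_Y\varphi\,M_{j-1}\widetilde p_{j-1}\cdot\nabla z\,dx\Big|\le C_{\bt,\varphi}\Big(\delta^{1/2-1/q}+\frac{\|z\|}{\delta\ell_j}\Big).
\]
We let $k\to\infty$ and then $\delta\to0$.

By \eqref{pslow} we may also replace $\widetilde p_{j-1}$ by $p_{j-1}$. The sum in the statement therefore equals $\int_Y\varphi M_np_n\cdot e_n\,dx+o(1)$. Now $e_n\rightharpoonup\xi$ is a gradient, and $M_np_n\rightharpoonup A^\bt\xi'$ has a fixed divergence, so the div-curl lemma concludes the proof.
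\end{proof}

\begin{lemma}[Discretization errors]\label{Ldisc}
Up to terms $o(1)$, we have $\sum_{j=1}^nh_j\|p_j\|^2\le C$ and
\[
\sum_{j=1}^n\int_{I_j}\Big(\|e(t)-e_j\|^2+\|P_tp_1-p_j\|^2\Big)dt+\int_{t_n}^1\|P_tp_1\|^2dt\le Ch^{\alpha/(2\beta)},
\]
where $C=C(d,\alpha,\beta)$.
\end{lemma}
\begin{proof}
Let $\theta=|\zeta|^{-2(1-s)}$. For $t\in I_j$, the frequency $\zeta$ occurs in $e(t)-e_j$ only if $t_{j-1}<t\le\theta<t_j$. The set of such $t$ has length at most $\min\{\theta,h\}$. So the terms containing $e$ are bounded by $\Phi(h)$, and Lemma \ref{Lhole} applies.

For $t\in I_j$ write $p_1=p_j+\nabla\phi_j+\sum_{i<j}\nabla\phi_i$. For $i<j$ we have $\|P_t\nabla\phi_i\|\le\|\phi_i\|/r(t)\to0$. A field $G$ that is constant on the cubes of side $\ell_j$ satisfies
\[
\|G-P_tG\|^2\le C\sup_{|x|\le r(t)}\|G(\cdot+x)-G\|^2\le C\frac{r(t)}{\ell_j}\|G\|^2 ,
\]
so $\|p_j-P_tp_j\|\to0$ by \eqref{pslow}. Therefore $\|P_tp_1-p_j\|\le\|\nabla\phi_j\|+o(1)$. In the same way $\|P_tp_1\|\le\|p_n\|+o(1)$ for $t>t_n$, which contributes at most $Ch$. By dominated convergence it remains to estimate $\sum_jh_j\|\nabla\phi_j\|^2$.

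Put $W_j=\int_YM_jp_j\cdot p_j\,dx$ and $W_0=0$. By \eqref{scheme}, \eqref{pslow} and the definition of $\phi_j$,
\begin{equation}\label{W}
W_j\ge W_{j-1}+\alpha h_j\|p_j\|^2+o(1),\qquad\alpha t_j\|p_j\|^2\le W_j\le\beta t_j\|p_j\|^2 .
\end{equation}
Since $W_n\le C$, this proves the first assertion. Let $i$ be the first index with $t_i\ge h$, so that $t_i\le2h$. For $j>i$ we have $t_j\le2t_{j-1}$, hence $h_j/t_j\ge\frac12\log(t_j/t_{j-1})$. By \eqref{W},
\[
W_i\le W_n\prod_{j>i}\Big(1-\frac{\alpha h_j}{\beta t_j}\Big)+o(1)\le C\Big(\frac{t_i}{t_n}\Big)^{\alpha/(2\beta)}+o(1)\le Ch^{\alpha/(2\beta)}+o(1).
\]
Finally, $\Av_{\ell_j}\nabla\phi_j=0$ and \eqref{pslow} give $\|\nabla\phi_j\|^2=\|p_{j-1}\|^2-\|p_j\|^2+o(1)$. We use this for $j>i$, and $\|\nabla\phi_j\|\le C\|p_j\|$ for $j\le i$. By \eqref{W},
\[
\sum_jh_j\|\nabla\phi_j\|^2\le C\sum_{j\le i}h_j\|p_j\|^2+h\|p_i\|^2+o(1)\le CW_i+o(1).\qedhere
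\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
We have $p_1=\xi'+\nabla z$, where $z=w+\sum_j\phi_j$ is null. By \eqref{divcurl} and Lemma \ref{Lfourier},
\[
\int_0^1\int_Y\varphi\,B(t)\,e(t)\cdot P_tp_1\,dx\,dt\to\int_Y\varphi\,A\xi\cdot\xi'\,dx .
\]
By Lemma \ref{Ldisc} and the Cauchy--Schwarz inequality, the left-hand side differs from the sum in Lemma \ref{Ltele} by at most $C\|\varphi\|_\infty h^{\alpha/(4\beta)}+o(1)$. Thus
\[
\Big|\int_Y\varphi\,(A-A^\bt)\xi\cdot\xi'\,dx\Big|\le C\|\varphi\|_\infty h^{\alpha/(4\beta)}\qquad\text{for all }\varphi\in C_c^\infty(Y).\qedhere
\]
\end{proof}

\section{Local homogenization of scale-free media}\label{Slocal}
In this section $\|\cdot\|_r$ is the $L^r$ norm on the probability space, and repeated indices are summed. For a stationary field $y$ we write $y_\tau=e^{\tau\Delta}y$. Derivatives of stationary fields have mean zero, so we may integrate by parts under $\E$.

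Let $X$ be an isotropic Gaussian field of variance $V\le1$, and let $\eta=\eta(X)$. Its spectral measure has no atoms, so $X$ is ergodic. Until Subsection \ref{SSend} we assume that $f\in C_b^3(\R)$ and $\inf f>0$. Constants depend only on $d$ and $f$.

Fix a unit vector $\xi$. By the standard theory \cite[Chapter 7]{JKO} and isotropy, there is a stationary curl-free field $p$ such that
\[
\E p=\xi,\qquad J:=f(X)p\ \text{ is divergence-free},\qquad\E J=\ah\,\xi .
\]
Meyers' interior estimate on large balls and the ergodic theorem give $\|p\|_q+\|J\|_q\le C$, with $q\in(2,3]$. The div-curl lemma and the ergodic theorem give
\begin{equation}\label{orth}
\E[p'\cdot J']=\E p'\cdot\E J'
\end{equation}
whenever $p'$ is stationary and curl-free, $J'$ is stationary and divergence-free, and they lie in $L^r$ and $L^{r'}$ for some $1<r<\infty$. These facts use only the upper and lower bounds on $f$.

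\subsection{Energies along the heat flow}
Let $R(\theta,b)=\T_\theta f(b)$. This function lies between $\inf f$ and $\sup f$, and its first three derivatives in $b$ are bounded uniformly in $\theta$. Since $g(R)$ solves the heat equation, $R_\theta=\frac12R_{bb}-\frac1dR_b^2/R$. Our conductivity at scale $\sqrt\tau$ is
\[
\sigma(\tau)=R\big(V-\E X_\tau^2,\,X_\tau\big).
\]
It tends in probability to $f(X)$ as $\tau\to0$, and to the constant $\T_Vf(0)$ as $\tau\to\infty$. Put
\[
\Gamma(\tau)=\E|\nabla X_\tau|^2=\int|\zeta|^2e^{-2\tau|\zeta|^2}d\mu,\qquad Z=\nabla X_\tau\otimes\nabla X_\tau-\frac\Gamma dI .
\]
By isotropy $\E Z=0$. Summing over octaves for the first bound, and using Fubini's theorem for the second, we have
\begin{equation}\label{Gamma}
\tau\,\Gamma(\tau)\le C\eta,\qquad\int_0^\infty\Gamma\,d\tau\le\frac12 .
\end{equation}
Since $\frac d{d\tau}\E X_\tau^2=-2\Gamma$, the chain rule gives $\partial_\tau\sigma-\Delta\sigma=2\Gamma R_\theta-R_{bb}|\nabla X_\tau|^2$. Hence
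\begin{equation}\label{T}
T:=(\partial_\tau\sigma-\Delta\sigma)I+\frac2\sigma\nabla\sigma\otimes\nabla\sigma=-R_{bb}\,(\tr Z)\,I+\frac{2R_b^2}R\,Z .
\end{equation}
The exponent $1-2/d$ is exactly what makes $T$ linear in the centred field $Z$.

For vector fields $y,y'$ we introduce the symmetric null Lagrangian
\begin{equation}\label{null}
\NL(y,y')=\partial_iy_j\,\partial_jy_i'-\dv y\,\dv y'=\partial_j\big(y_i'\,\partial_iy_j-y_j'\dv y\big),\qquad\NL(y)=\NL(y,y).
\end{equation}

\begin{lemma}[Almost monotonicity]\label{Lmono}
For $\tau>0$,
\begin{align*}
\frac d{d\tau}\E[\sigma|p_\tau|^2]&\le\E[Tp_\tau\cdot p_\tau]+2\,\E[\sigma\,\NL(p_\tau)],\\
\frac d{d\tau}\E[\sigma^{-1}|J_\tau|^2]&\le-\E[\sigma^{-2}\,TJ_\tau\cdot J_\tau]+2\,\E[\sigma^{-1}\NL(J_\tau)] .
\end{align*}
\end{lemma}
\begin{proof}
Let $(w,y)$ be $(\sigma,p_\tau)$ or $(\sigma^{-1},J_\tau)$. All derivatives of $y$ are in $L^q$, and the derivatives of $w$ that occur have moments of all orders. This justifies the computations below. Since $\partial_\tau y=\Delta y$, integration by parts gives
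\[
\frac d{d\tau}\E[w|y|^2]=\E\big[(\partial_\tau w-\Delta w)|y|^2-2w|\nabla y|^2-4\,\partial_iw\,y_j\,\partial_iy_j\big].
\]
Let $\omega_{ij}=\partial_iy_j-\partial_jy_i$. Then $|\nabla y|^2=\frac12|\omega|^2+(\dv y)^2+\NL(y)$ and, by \eqref{null},
\[
\E[\partial_iw\,y_j\,\partial_iy_j]=\E\big[\partial_iw\,y_j\,\omega_{ij}+(\nabla w\cdot y)\dv y-w\,\NL(y)\big].
\]
Therefore
\begin{align*}
\frac d{d\tau}\E[w|y|^2]={}&\E\big[(\partial_\tau w-\Delta w)|y|^2+2w\,\NL(y)\big]\\
&-\E\big[2w(\dv y)^2+4(\nabla w\cdot y)\dv y\big]-\E\big[w|\omega|^2+4\,\partial_iw\,y_j\,\omega_{ij}\big].
\end{align*}

If $y=p_\tau$, then $\omega=0$. Completing the square bounds the second line by $2\E[(\nabla w\cdot y)^2/w]$, which gives the first inequality.

If $y=J_\tau$, then $\dv y=0$. We write $4\,\partial_iw\,y_j\,\omega_{ij}=2(\partial_iw\,y_j-\partial_jw\,y_i)\,\omega_{ij}$ and complete the square. The second line is then at most $2\E[(|\nabla w|^2|y|^2-(\nabla w\cdot y)^2)/w]$. For $w=1/\sigma$ we have
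\[
\partial_\tau w-\Delta w+\frac{2|\nabla w|^2}w=-\frac{\partial_\tau\sigma-\Delta\sigma}{\sigma^2},\qquad\frac{(\nabla w\cdot y)^2}w=\frac{(\nabla\sigma\cdot y)^2}{\sigma^3},
\]
and the second inequality follows.
\end{proof}

\begin{lemma}[The errors are small]\label{Lerr}
The absolute value of each of the four terms on the right-hand sides in Lemma \ref{Lmono} has integral over $\tau\in(0,\infty)$ at most $C\eta^{1/6}$.
\end{lemma}
\begin{proof}
Let $y$ be $p$ or $J$, and let $K\ge1$. Define $\varrho$ by $\frac1\varrho=\frac12-\frac1q$, so that $\frac1{\varrho'}=\frac12+\frac1q$. We have
\begin{equation}\label{basic}
\|y_\tau\|_q\le C,\qquad\int_0^\infty\|\nabla y_\tau\|_2^2\,d\tau\le C,\qquad\|\nabla X_\tau\|_\varrho^2+\|Z\|_\varrho\le C\,\Gamma .
\end{equation}

\emph{The terms containing $T$.} By \eqref{T} they are finite sums of terms $\E[Z_{ij}\Psi]$. Here $\Psi$ is the product of two components of $y_\tau$ and of a function of $X_\tau$ which is bounded and Lipschitz, uniformly in $\tau$. By H\"older's inequality, $\|\Psi\|_{\varrho'}\le C$ and $\|\nabla\Psi\|_{\varrho'}\le C(\sqrt\Gamma+\|\nabla y_\tau\|_2)$. We split
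\[
\E[Z_{ij}\Psi]=\E\big[Z_{ij}(\Psi-e^{K\tau\Delta}\Psi)\big]+\E\big[(e^{K\tau\Delta}Z_{ij})\Psi\big].
\]
We have $\|\Psi-e^{K\tau\Delta}\Psi\|_{\varrho'}\le C\sqrt{K\tau}\,\|\nabla\Psi\|_{\varrho'}$. By \eqref{Gamma} and \eqref{basic}, the first term contributes at most
\[
C\int_0^\infty\sqrt{K\tau\Gamma}\,\sqrt\Gamma\,\big(\sqrt\Gamma+\|\nabla y_\tau\|_2\big)\,d\tau\le C\sqrt{K\eta}.
\]
The variable $e^{K\tau\Delta}Z_{ij}$ belongs to the second Wiener chaos, on which the $L^\varrho$ and $L^2$ norms are equivalent \cite[Theorem 5.10]{Janson}. By Wick's formula,
\[
\|e^{K\tau\Delta}Z_{ij}\|_2^2\le2\iint|\zeta|^2|\zeta'|^2e^{-2\tau(|\zeta|^2+|\zeta'|^2)}\,e^{-2K\tau|\zeta+\zeta'|^2}d\mu(\zeta)\,d\mu(\zeta').
\]
If $\nu,\nu'$ are the directions of $\zeta,\zeta'$, then $|\zeta+\zeta'|^2\ge|\zeta||\zeta'||\nu+\nu'|^2$. Since $d\ge2$, the average of the last exponential over $\nu'$ is at most $C(K\tau|\zeta||\zeta'|)^{-1/2}$. By rotation invariance, the second term contributes at most
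\[
CK^{-1/4}\int\!\!\int_0^\infty\tau^{-1/4}|\zeta|^{3/2}e^{-2\tau|\zeta|^2}d\tau\,d\mu(\zeta)\le CK^{-1/4}.
\]

\emph{The terms containing $\NL$.} Let $w=\sigma^{\pm1}$ and write
\[
\NL(y_\tau)=\NL(y_{K\tau})+\NL(y_\tau+y_{K\tau},\,y_\tau-y_{K\tau}).
\]
The first part contributes at most $C\int_0^\infty\|\nabla y_{K\tau}\|_2^2\,d\tau\le C/K$. In the second we use \eqref{null} to move a derivative onto $w$, noting that $\|\nabla w\|_\varrho\le C\sqrt\Gamma$. By H\"older's inequality with exponents $\varrho,2,q$, first in probability and then for the measure $d\tau/\tau$, it contributes at most
\[
C\Big(\int_0^\infty(\tau\Gamma)^{\varrho/2}\frac{d\tau}\tau\Big)^{\frac1\varrho}\Big(\int_0^\infty\|\nabla y_\tau\|_2^2\,d\tau\Big)^{\frac12}\Big(\int_0^\infty\|y_\tau-y_{K\tau}\|_q^q\frac{d\tau}\tau\Big)^{\frac1q}.
\]
By \eqref{Gamma} the first factor is at most $C\eta^{1/2-1/\varrho}=C\eta^{1/q}$. Consider the linear map $y\mapsto(y_\tau-y_{K\tau})_{\tau>0}$, with the measure $d\mathbb P\,d\tau/\tau$ on the target. Its norm is at most $2$ on $L^\infty$. It is at most $\sqrt{\log K}$ on $L^2$, by the spectral theorem and because $\int_0^\infty(e^{-\tau}-e^{-K\tau})\,d\tau/\tau=\log K$. By the Riesz--Thorin theorem the last factor is at most $C(\log K)^{1/q}$.

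The total is at most $C(\sqrt{K\eta}+K^{-1/4}+(\eta\log K)^{1/q})$. We take $K=\eta^{-2/3}$ and recall that $q\le3$.
\end{proof}

At $\tau=0$ both energies in Lemma \ref{Lmono} equal $\ah$. Together with \eqref{orth}, the two lemmas give, for all $\tau>0$,
\begin{equation}\label{both}
\E[\sigma|p_\tau|^2]\le\ah+C\eta^{1/6},\qquad\E[\sigma^{-1}|J_\tau|^2]\le\ah+C\eta^{1/6},\qquad\E[p_\tau\cdot J_\tau]=\ah .
\end{equation}

\subsection{The effective conductivity}\label{SSend}
\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\mathcal M(f)=\T_1f(0)$. Suppose first that $f\in C^3_b$ and $\inf f>0$. As $\tau\to\infty$ we have $p_\tau\to\xi$ and $J_\tau\to\ah\xi$ in $L^2$, by ergodicity. Hence \eqref{both} yields
\[
\mathcal M(f)\le\ah+C\eta^{1/6},\qquad\ah^2/\mathcal M(f)\le\ah+C\eta^{1/6}.
\]
This proves $|\ah-\mathcal M(f)|\le C\eta^{1/6}$.

Next let $f$ be Borel and between two positive constants. If $\widetilde f$ has the same bounds, then the $L^q$ bound on the correctors gives, as in \eqref{stab},
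\[
|\ah(f(X_k))-\ah(\widetilde f(X_k))|\le C\big(\E|f(N)-\widetilde f(N)|\big)^{1-2/q}.
\]
So \eqref{LLM} follows by approximation. Let $p_k$ be the corrector field of $f(X_k)$. For a bounded Borel function $\psi$ and small $\delta$ of either sign,
\[
\delta\,\E[\psi(X_k)|p_k|^2]\ge\ah\big((f+\delta\psi)(X_k)\big)-\ah(f(X_k))\to\mathcal M(f+\delta\psi)-\mathcal M(f).
\]
Dividing by $\delta$ and letting $\delta\to0^\pm$, we get
\begin{equation}\label{deriv}
\E[\psi(X_k)|p_k|^2]\to\mathcal M(f)^{2/d}\,\E\big[f(N)^{-2/d}\psi(N)\big].
\end{equation}
Since $p_k$ is bounded in $L^q$, this extends to every $\psi$ such that $\psi(N)$ has moments of all orders.

Finally let $f$ be as in the theorem. Put $f_K=\min\{K,\max\{f,1/K\}\}$, and let $p_k^K$ be the corrector field of $f_K(X_k)$. A competitor $p'$ with finite energy for $f(X_k)$ lies in $L^r$ for all $r<2$. Thus $\ah(f_K(X_k))=\E[p'\cdot f_K(X_k)p_k^K]$ by \eqref{orth}. The Cauchy--Schwarz inequality and the choice of $p_k^K$ as a competitor give
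\[
\frac{\ah(f_K(X_k))^2}{\E[(f_K^2/f)(X_k)\,|p_k^K|^2]}\le\ah(f(X_k))\le\E[f(X_k)|p_k^K|^2].
\]
Let $k\to\infty$, using \eqref{deriv} for $f_K$, and then let $K\to\infty$. By dominated convergence both expectations tend to $\mathcal M(f)^{2/d}\,\E f(N)^{1-2/d}=\mathcal M(f)$, and the numerator tends to $\mathcal M(f)^2$.
\end{proof}

For Theorem \ref{thmB} we need homogenization to take place already on the unit cube.

\begin{proposition}\label{PG}
Let $X_k$ be a scale-free sequence of isotropic Gaussian fields with variances $V_k\to V$ and $\mu_k(\{|\zeta|\le1\})\to0$. Let $f$ be Lipschitz and between two positive constants. Then $f(X_k)I$ $G$-converges on $Y$ to $\overline\sigma I$ in probability, where $\overline\sigma=\T_Vf(0)$.
\end{proposition}
\begin{proof}
By uniform approximation and \eqref{stab} we may assume $f\in C^3_b$. Fix $\tau>0$. Expanding the square and using \eqref{both}, we find $\E[\sigma^{-1}|J_\tau-\sigma p_\tau|^2]\to0$. Also $\E X_\tau^2\le\mu_k(\{|\zeta|\le1\})+C_\tau\eta\to0$, so $\sigma\to\overline\sigma$ in probability. By the $L^q$ bound,
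\[
\|(J_\tau-\overline\sigma\xi)-\overline\sigma(p_\tau-\xi)\|_2\to0 .
\]
The two fields in parentheses are orthogonal by \eqref{orth}, so both tend to $0$ in $L^2$. For $\varphi\in C_c^\infty(Y)$,
\[
\E\Big|\int\varphi\,(p-\xi)\,dx\Big|\le\|\varphi\|_{L^1}\|p_\tau-\xi\|_2+C\|\varphi-e^{\tau\Delta}\varphi\|_{L^1(\R^d)} .
\]
Letting $k\to\infty$ and then $\tau\to0$, we see that the left-hand side tends to $0$. The same holds for $J-\overline\sigma\xi$.

We conclude with a deterministic fact, which follows by contradiction from $G$-compactness and the convergence of fluxes. Given $L$ and a $G$-neighbourhood of $\overline\sigma I$, there are $\delta>0$ and finitely many $\varphi\in C_c^\infty(Y)$ with the following property. A field $M$ with the given ellipticity bounds lies in that neighbourhood if, for each basis vector $\xi$, there is a gradient $p$ with $\|p\|_{L^2(Y)}\le L$, $\dv(Mp)=0$, and
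\[
\Big|\int\varphi\,(p-\xi)\,dx\Big|+\Big|\int\varphi\,(Mp-\overline\sigma\xi)\,dx\Big|<\delta
\]
for these $\varphi$. Since $\mathbb P(\|p\|_{L^2(Y)}>L)\le C/L^2$, the claim follows.
\end{proof}

\section{The renormalization equation}\label{Srg}
We now assume the hypotheses of Theorem \ref{thmB}. Given a partition $\bt$, put $S^\bt(0)=0$ and, for $t\in(t_{j-1},t_j]$ and $1\le j\le n+1$,
\begin{equation}\label{split}
S^\bt(t)=\T_{v(t)-v(t_{j-1})}S^\bt(t_{j-1})+\int_{t_{j-1}}^t\G_{v(t)-v(\tau)}m(\tau)\,d\tau ,
\end{equation}
where the first term is $0$ for $j=1$. Write $S_j=S^\bt(t_j)$ and $v_j=v(t_j)$. Clearly $\alpha t\le S^\bt(t)\le\beta t$.

There is $L$ such that $m(t,b+c)\le e^{L|c|}m(t,b)$ for all $t,b,c$. This property is preserved by sums. It is also preserved by $\G_\theta$ and $\T_\theta$, which are monotone, positively homogeneous and commute with translations. Hence $S^\bt(t,\cdot)$ is Lipschitz, uniformly in $t$ and $\bt$.

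\begin{lemma}[Convergence of the splitting scheme]\label{Lsplit}
Equation \eqref{mild} has exactly one solution $S$ in the class of Theorem \ref{thmB}, and $S^\bt(1,0)\to S(1,0)$ as $h(\bt)\to0$.
\end{lemma}
\begin{proof}
\emph{Stability.} Let $S$ and $\widetilde S$ lie between $\alpha t$ and $\beta t$, and suppose that both satisfy \eqref{mild} for $t'=\delta$ up to an error bounded by $\epsilon$. Put $z=g(S)-g(\widetilde S)$. Since $-g''(S)/g'(S)=2/(dS)$, Cauchy's mean value theorem gives
\[
\big(g'(S)-g'(\widetilde S)\big)m=-cz,\qquad\frac{c_1}t\le c(t,b)\le\frac{c_2}t,\qquad c_1=\frac{2\alpha}{d\beta},\quad c_2=\frac{2\beta}{d\alpha}.
\]
Thus $z(t)=\G_{v(t)-v(\delta)}z(\delta)-\int_\delta^t\G_{v(t)-v(\tau)}[cz(\tau)]\,d\tau+O(\epsilon)$. By Fubini's theorem and the semigroup property of $\G$, this implies
\[
t^{c_2}z(t)=\delta^{c_2}\G_{v(t)-v(\delta)}z(\delta)+\int_\delta^t\G_{v(t)-v(\tau)}\Big[\Big(\frac{c_2}\tau-c\Big)\tau^{c_2}z(\tau)\Big]d\tau+O(\epsilon).
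\]
Here $0\le c_2/\tau-c\le(c_2-c_1)/\tau$. Moreover $|z(\delta)|\le g(\beta\delta)-g(\alpha\delta)\le C$, because $d\ge2$. Gronwall's inequality yields
\begin{equation}\label{gronwall}
\|z(t)\|_\infty\le C(\delta/t)^{c_1}+C_\delta\,\epsilon\qquad(\delta\le t\le1).
\end{equation}
Taking $\epsilon=0$ and letting $\delta\to0$ proves uniqueness.

\emph{Consistency.} Let $h=h(\bt)\le\delta/2$, and consider a step with $t_{j-1}\ge\delta/2$. Put $\epsilon_j=h_j+\sqrt{v_j-v_{j-1}}$. By the Lipschitz bound, for $t_{j-1}\le\tau\le t\le t_j$,
\[
|S^\bt(\tau)-S_{j-1}|\le C_\delta\epsilon_j,\qquad
\big|\G_{v(t)-v(\tau)}[g'(S^\bt(\tau))m(\tau)]-g'(S_{j-1})\,\G_{v(t)-v(\tau)}m(\tau)\big|\le C_\delta\epsilon_j .
\]
Apply $g$ to \eqref{split}, expand to first order, and use $g(\T_\theta S_{j-1})=\G_\theta\,g(S_{j-1})$. We obtain \eqref{mild} from $t'=t_{j-1}$ to any $t\le t_j$, with an error at most $C_\delta h_j\epsilon_j$. By subtraction and the semigroup property, the same holds from any $t'\in[t_{j-1},t)$. Since $\G$ is a contraction in the supremum norm, the errors of successive steps add, and $\sum_jh_j\epsilon_j\le h+\sqrt h$. So $S^\bt$ satisfies \eqref{mild} for all $\delta\le t'<t\le1$ up to $C_\delta\sqrt h$.

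By \eqref{gronwall}, the functions $S^\bt$ converge as $h\to0$, uniformly on $[t_*,1]\times\R$ for each $t_*>0$. Their limit solves \eqref{mild}.
\end{proof}

Let $X_k^t$ be the part of $X_k$ with frequencies $|\zeta|\le1/r_k(t)$, defined through the spectral representation. Parts of $X_k$ with disjoint ranges of $|\zeta|$ are independent. Summing over octaves, we see that the spectral measure of any isotropic Gaussian field $X$ satisfies
\begin{equation}\label{cov}
\int_{\{|\zeta|\le R\}}|\zeta|^2d\mu\le CR^2\eta(X),\qquad
\Big|\E[X(x)X(0)]-\mu\big(\{|\zeta|\le1/|x|\}\big)\Big|\le C\eta(X).
\end{equation}
The second bound uses $|\fint_{\Sph}e^{i\rho\nu_1}d\nu|\le C\rho^{-1/2}$, which holds for $d\ge2$.

\begin{lemma}[The recursion in a Gaussian medium]\label{Lgauss}
For every partition $\bt$ and $1\le j\le n$,
\[
\E\int_Y\big|M^\bt_{j,k}-S_j(X_k^{t_j})\,I\big|\,dx\to0 .
\]
\end{lemma}
\begin{proof}
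We argue by induction on $j$. For $j\ge2$, the induction hypothesis and \eqref{stab} allow us to replace $M_{j-1}$ by $S_{j-1}(X^{t_{j-1}})I$ in \eqref{scheme}. By stationarity it then suffices to consider the cube $Q=\ell_jY$.

Put $b_k=X^{t_j}(0)$. By \eqref{cov}, $\E|X^{t_j}(x)-b_k|^2\to0$ uniformly for $|x|\le C\ell_j$. Since $a$, $S_{j-1}$ and $S_j$ are Lipschitz, and by \eqref{stab} again, we may replace $X^{t_j}$ by $b_k$ everywhere. The variables $b_k$ are tight and independent of the remaining frequencies, and all the quantities involved are bounded and Lipschitz in $b_k$, uniformly in $k$. So it is enough to treat a fixed number $b$ in place of $b_k$. We consider the two terms in \eqref{scheme} separately.

\emph{The homogenized term.} Let $j\ge2$. The field $X'(x)=(X^{t_{j-1}}-X^{t_j})(\ell_jx)$ is scale-free, and its variance tends to $v_j-v_{j-1}$. Its spectrum lies in $\{|\zeta|\ge\frac12\}$, so the unit ball has mass at most $\eta(X_k)$. By Proposition \ref{PG},
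\[
\Hom_1\big[S_{j-1}(b+X')I\big]\to\T_{v_j-v_{j-1}}S_{j-1}(b)\,I\quad\text{in probability}.
\]

\emph{The averaged term.} Let $X''=X-X^{t_j}$, and fix $t\in I_j$ and $\nu\in\Sph$. By \eqref{cov}, the two components of the Gaussian vector
\[
\big(X''(\ell_jx),\,X''(\ell_jx+r(t)\nu)\big)
\]
have variances tending to $v_j$ and covariance tending to $v_j-v(t)$. The vectors attached to two distinct points $x,x'\in Y$ are asymptotically independent. This follows from \eqref{cov} as well, since $r(t)/\ell_j\to0$ and the spectrum of $X''$ lies in $\{|\zeta|\ge1/(2\ell_j)\}$. Computing the mean and the variance by dominated convergence, we get
\[
\fint_Qa\big(b+X''(x),\,b+X''(x+r(t)\nu)\big)\,dx\to\big(\G_{v_j-v(t)}m(t)\big)(b)\quad\text{in }L^2(\mathbb P).
\]
We multiply by $d\,\nu\otimes\nu$, average over $\nu$ and integrate over $t\in I_j$. By \eqref{split}, the two limits add up to $S_j(b)I$.
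\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Existence and uniqueness of $S$ are part of Lemma \ref{Lsplit}. The fields $X_k^{t_n}$ satisfy the hypotheses of Proposition \ref{PG} with $V=1-v_n$, because $v(1)=1$. Together with Lemma \ref{Lgauss} and \eqref{stab}, this shows that for every partition $M^\bt_{n,k}$ $G$-converges in probability to $\sigma^\bt I$, where
\[
\sigma^\bt=\T_{1-v_n}S_n(0),\qquad|\sigma^\bt-S^\bt(1,0)|\le\beta h(\bt).
\]
Hence $\sigma^\bt\to S(1,0)$ as $h(\bt)\to0$.

Take any subsequence. For each $n$, the above $G$-convergence holds in measure on the product of the probability space and the set of partitions with $t_n\ge\frac12$. By a diagonal argument and Fubini's theorem, there is a further subsequence along which, almost surely, it holds for all $n$ and almost all such partitions.

Fix a realization with this property. By Theorem \ref{thmA}, each subsequence of the last one has a subsequence along which $F_k$ $\Gamma$-converges, with a matrix $A$ such that
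\[
\|A-\sigma^\bt I\|_{L^1(Y)}\le Ch(\bt)^{\alpha/(4\beta)}
\]
for almost all $\bt$ with $t_n\ge\frac12$. Letting $h(\bt)\to0$ gives $A=S(1,0)I$. The limit does not depend on the last extraction, so the Urysohn property of $\Gamma$-convergence completes the proof.
\end{proof}

\end{document}
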